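# Approximating the Geometric Edit Distance in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric edit distance (GED) of two point sequences is the cost of a cheapest order-preserving matching, where a matched pair costs its Euclidean distance and an unmatched point costs a fixed penalty. Fox and Li computed an $O(\sqrt n)$-approximate matching in $O(n\log^2 n)$ time. We compute a $(\log n)^{O(\log\log n)}$-approximate matching in $O(n)$ time. We then compute, for every fixed $\varepsilon>0$, a constant-factor approximate matching in $O(n+k^{1+\varepsilon})$ time, where $k$ is the GED. A constant factor is therefore attainable in linear time whenever $k\le n^{1-\Omega(1)}$. Both algorithms are randomized and work in any constant dimension.

## 1 Introduction

Trajectories and time series are often compared by aligning their sample points. The geometric edit distance of Agarwal et al. [1] scores such an alignment while allowing outliers to be discarded. Dynamic programming computes it in quadratic time. This paper asks how good a matching can be found in the time needed to read the input.

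**Problem statement.** Let $P=\langle p_1,\dots,p_n\rangle$ and $Q=\langle q_1,\dots,q_n\rangle$ be sequences in $\mathbb R^d$, with $d$ constant. A *matching* is a list of index pairs that increases strictly in both coordinates. Its *cost* is the sum of the Euclidean distances $dist(p_i,q_j)$ over its pairs, plus the number of unmatched points. The minimum cost is $k=GED(P,Q)$. Assuming equal lengths loses only a constant factor: the GED is at least the difference in lengths, so we may pad the shorter sequence.

We use a real RAM with the floor function, random sampling and the fast Fourier transform. As in [12], hash table operations on grid cells take constant time. We assume that $n$ is large. "With high probability" means with probability $1-n^{-c}$ for any desired constant $c$.

**Prior work.** Fox and Li [12] gave an $O(\sqrt n)$-approximation in $O(n\log^2n)$ time. They also gave an $O(\alpha)$-approximation in $O((n^2/\alpha^2)\log n)$ time for $\alpha\in[\sqrt{\log n},\sqrt{n/\log n}]$.

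Once distances are capped at 2, GED is an edit distance with metric weights. For that problem, Mader, Tavasoli and Wang [19] obtained a $(3+\varepsilon)$-approximation in $\tilde O(n^{7/4})$ time, and Das, Kipouridis and Kociumaka [10] obtained one in $\tilde O(n^{8/5})$ time. Gorbachev [13] obtained factor 3 in truly subquadratic time. He also gave an $\tilde O(n+k^2)$-time approximation scheme when every edit costs at least one, a condition that GED does not satisfy.

More is known for strings with unit costs. Known tradeoffs include factor $2^{\tilde O(\sqrt{\log n})}$ in $n^{1+o(1)}$ time [4], and polylogarithmic [2] or constant [3] factors in $n^{1+\varepsilon}$ time. A recent preprint estimates the distance within $1+\varepsilon$ in $n^{1+o(1)}$ time [20]. None of these bounds is $n\operatorname{polylog}n$.

**Our results.** We improve both the approximation ratio and the running time in the main theorem of Fox and Li.

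**Theorem 1.** *There is a randomized $O(n)$-time algorithm that, given two sequences of $n$ points in $\mathbb R^d$, returns a $(\log n)^{O(\log\log n)}$-approximate matching with high probability.*

The algorithm records pairs of contiguous subsequences already known to be close as the edges of a graph. By the triangle inequality, short paths certify many more pairs. We try to build a matching from certified pairs, and when this fails we sample the obstacles and test them recursively. Only uncertified pairs become edges, so the graph stays sparse, and its size bounds the total work. Section 2 gives the details.

**Theorem 2.** *For every fixed $\varepsilon>0$, there is a randomized algorithm that, with high probability, runs in $O(n+k^{1+\varepsilon})$ time and returns an $O(1)$-approximate matching. The constants depend only on $\varepsilon$ and $d$.*

Section 3 proves Theorem 2 by using the matching from Theorem 1 as a guide. Both algorithms rely on a comparison test, which we use as a black box until Section 4. We do not obtain a constant factor, or even a polylogarithmic one, in linear time when $k=n^{1-o(1)}$.

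Several ingredients come from earlier work. Combining the triangle inequality with sampling and local extension goes back to [5, 8]. Andoni and Nosatzki [3] use distance oracles on graphs of substrings. Our table of slides follows the $O(n+k^2)$ string algorithm [18], which Fox and Li also adapt. Our use of two coprime moduli is a difference cover, as in [6]. Cassis, Kociumaka and Wellnitz [7] exploit the self-similarity forced by two disjoint cheap alignments, as we do in Section 3.

## 2 $(\log n)^{O(\log\log n)}$-Approximation for GED

**Notation.** Let $\lambda=\lceil\lg n\rceil$. Let $z_0,\dots,z_{2n-1}$ be $P$ followed by $Q$, and let $z_i$ be the origin for all other integers $i$. The *window* $[x,x+\ell)$ is the sequence $z_x,\dots,z_{x+\ell-1}$. A *segment* $(x,y,\ell)$ consists of a left window $[x,x+\ell)$ and a right window $[y,y+\ell)$. It lies on *diagonal* $y-x$, and $D(x,y,\ell)$ denotes the GED of its windows.

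**Property 1.** If $0\le u\le u+\ell'\le\ell$, then $D(x+u,y+u,\ell')\le D(x,y,\ell)$.

**Property 2.** $D(x,y,\ell)\le D(x,w,\ell)+D(w,y,\ell)$, and $D(x,y,\ell)\le2\min\{|x-y|,\ell\}$.

**Property 3.** If $x=x_0\le\dots\le x_m=x+\ell$ and $s_0=s_{m+1}=y-x$, then for all integers $s_1,\dots,s_m$,
$$D(x,y,\ell)\le\sum_{i=1}^m D(x_{i-1},\,x_{i-1}+s_i,\,x_i-x_{i-1})+\sum_{i=0}^m|s_{i+1}-s_i|.$$

For Property 1, remove the last point of both windows. If one of these points was matched to an earlier point, the other was unmatched, so the cost does not grow. The same holds for first points. Property 2 follows by composing matchings, and by matching the overlap or nothing.

For Property 3, let $V$ be the second sum. Walk from $y$ to $y+\ell$ through the $m$ right windows, jumping between them. The forward jumps have total length $V/2$. Each position of $[y,y+\ell)$ is first passed either inside a window or by a forward jump. Hence the concatenated right windows have a common subsequence of length at least $\ell-V/2$ with $[y,y+\ell)$, and the triangle inequality finishes the argument.

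We store a matching of cost $c$ as at most $c+1$ runs of consecutive pairs. All three constructions take time linear in the size of their input lists.

A matching is also a monotone lattice path. A diagonal step from $(x,y)$ costs $dist(z_x,z_y)$, and a horizontal or vertical step costs 1.

**Definition 1.** A segment $(x,y,\ell)$ is *$g$-good* for a path $\pi$ if $\pi$ has a subpath of cost less than $g$ whose first coordinate runs from at most $x$ to at least $x+\ell$, and which starts on a diagonal $\sigma$ with $|\sigma-(y-x)|<g$.

If $D(x,y,\ell)<g$, the segment is $g$-good for its own optimal path. A 1-good segment satisfies $\sum_{i<\ell}dist(z_{x+i},z_{y+i})<1$. Section 4 proves that we can test this condition approximately.

**Lemma 1.** *After $O(n)$ preprocessing time, any segment with windows in $[-6n,8n)$ can be tested in $\operatorname{polylog}n$ time. With high probability, for all such segments, the test accepts if $\sum_{i<\ell}dist(z_{x+i},z_{y+i})<1$, and accepts only if this sum is $O(1)$.*

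The core of the algorithm is a procedure $\mathrm{Test}(x,y,\ell,g)$, whose *threshold* $g$ is a power of two.

**Theorem 3.** *There is $F=(\log n)^{O(\log\log n)}$ with the following property. Any sequence of calls to Test, with windows in $[0,2n)$ and thresholds summing to $\Gamma\le n$, takes $O(n+F\Gamma)$ time. With high probability, every call with $D(x,y,\ell)<g$ accepts, and within the same time bound we recover a matching of cost at most $Fg$ for every accepting call.*

### 2.1 Graphs of windows

We use the following deterministic distance oracles for unweighted undirected graphs with $N$ vertices and $m$ edges. An oracle of *stretch* $\chi$ returns a value between the distance and $\chi$ times the distance.

- **(O1)** Under edge insertions, polylogarithmic stretch is possible with total update time $(m+N)\operatorname{polylog}N$ and query time $O(\log\log N)$ [11].
- **(O2)** Under edge insertions, for every fixed $\gamma>0$, constant stretch is possible with $O(N^\gamma)$ time per operation [9].
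- **(O3)** For an integer $t\ge1$, a static graph can be preprocessed in $\tilde O(t(m+N)N^{1/t})$ time to report paths of stretch $2t-1$, in $O(t)$ time plus constant time per edge [21, 22].

The next lemma is a form of the sparsity of parallel greedy spanners, due to Haeupler, Hershkowitz and Tan [14]. We include a short proof.

**Lemma 2.** *Start with $N$ isolated vertices. Repeatedly insert a batch of vertex-disjoint edges, each joining vertices at distance greater than $2t$ before the batch. The resulting graph has $O(N^{1+1/t}\log N)$ edges.*

*Proof.* Let $\beta=(2N)^{-1/t}$ and $\Phi(v)=\sum_w\beta^{d_G(v,w)}$, where $d_G$ is graph distance. Then $\Phi(v)$ lies in $[1,N]$ and never decreases.

Charge each new edge $uv$ to an endpoint $u$ with $\Phi(u)\le\Phi(v)$ before the batch. Every vertex was at distance greater than $t$ from $u$ or from $v$. So the new value of $\Phi(u)$ is at least
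$$\sum_w\max\{\beta^{d_G(u,w)},\beta^{d_G(v,w)+1}\}\ \ge\ \Phi(u)+\beta\Phi(v)-N\beta^{t+1}\ \ge\ (1+\beta/2)\Phi(u).$$
A vertex is charged at most once per batch, and hence $O(\beta^{-1}\log N)$ times in all. ∎

Let $g_0=1$, $g_1=2$ and $g_{j+1}=g_j^2$ for $j\ge1$. Only $O(\log\log n)$ of these levels are needed. Let $R$ be an integer to be chosen in Section 2.3, and put $\omega_j=R(R+1)g_j$.

A *long segment* of level $j$ is a segment $(x,y,\ell)$ in which $Rg_j$ divides $x$, $(R+1)g_j$ divides $y$, and $\ell=2^a\omega_j$ for an integer $a\ge0$. On a diagonal $s$ divisible by $g_j$, long segments start at the positions $x\equiv Rs\pmod{\omega_j}$. We call these positions *anchors*.

We maintain an initially edgeless bipartite graph $G_j$. Its vertices are the left and right windows of long segments that lie in $[-6n,8n)$ and have length at most $2n$. Their number is
$$N_j=O\big(n\log n/(Rg_j)\big).\tag{1}$$
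Each edge will be a segment accepted by Test with threshold $g_j$. The graphs persist between calls.

Maintain (O1) on $G_j$, with stretch $\chi$, and let $t=\lambda$. A long segment is *covered* if its windows are vertices and the oracle returns at most $2t\chi$ for them. Thus the windows of a covered segment are joined by a path of at most $2t\chi$ edges. If the windows of an uncovered segment are vertices, their distance exceeds $2t$.

### 2.2 The decision procedure

A call $\mathrm{Test}(x,y,\ell,g)$ with $g_j<g\le g_{j+1}$ has *level* $j$. Write $b=g/g_j$ and $\omega=\omega_j$.

**Slides.** To *slide* from position $w$ on diagonal $s$, let $u$ be the first anchor at or after $w$. For $q\ge1$, consider the two long segments of length $2^{\lfloor\lg q\rfloor}\omega$ on this diagonal that start at $u$ and end at $u+q\omega$, respectively. Call $q$ *certified* if both are covered. We also call $0$ certified.

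Large values of $q$ are not certified, so binary search finds a certified $q$ for which $q+1$ is not certified. This does not require monotonicity. The slide ends at $w'=u+(q+1)\omega$. Its *obstacle* is an uncovered segment among the two considered for $q+1$. The left window of the obstacle lies in $[w,w')$.

**The table.** The table $L$ has rows $e=1,\dots,32b$ and one column for each multiple $s$ of $g_j$ with $|s-(y-x)|\le3g$. Set $L(0,s)=x$. Let $L(e,s)$ be the end of the slide on diagonal $s$ that starts at
$$\max\{L(e-1,s') : s'\text{ is a column},\ |s'-s|\le g_j\}.$$
The obstacle of entry $(e,s)$ is the obstacle of this slide.

**Searching for edges.** If the table does not reach $x+\ell$, we collect a batch $M$ of new edges. Let $K=\lambda^4$, let $\rho$ be the least power of two that is at least $64\lambda$, and define $A$ by $2^A=\max\{1,32b/\rho\}$.

For $1\le i\le A$, divide the rows into consecutive *$i$-blocks* of $\rho2^i$ rows. Let $\mathrm{Box}_i(e,s)$ consist of the entries $(e',s')$ with $e'$ in the $i$-block of $e$ and $|s'-s|\le\rho2^ig_j$. The *gain* of a call to Grow is the number of segments added to $M$ since that call began.

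```text
Algorithm 1: Test(x, y, ℓ, g)
  if g = 1: return the answer given by Lemma 1
  repeat                                          (one round)
      compute the table L
      if some entry is at least x + ℓ:
          store the chain of slides leading to it, and accept
      M := ∅
      up to K·b times, while |M| < 2^A:
          Grow(a uniformly random entry, A)
      insert M into G_j
  until |M| < 2^A
  reject

Grow(v, a)
  o := the obstacle of v
  if the left window of o lies in [x, x+ℓ),
     and o shares no vertex with M, and Test(o, g_j) accepts:
      add o to M
  for i := 1 to a:
      if gain < 2^(i−1): return
      up to K·2^i times, while gain < 2^i:
          Grow(a uniformly random entry of Box_i(v), i−1)
```

A recursive call changes the diagonal by at most $3g$ and at least halves the threshold. Hence all tested windows lie in $[-6n,8n)$. Recursive calls modify only graphs of lower level, so $G_j$ is fixed during a round and Lemma 2 applies to it.

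### 2.3 Time complexity

By induction, $\mathrm{Grow}(v,a)$ gains less than $2^{a+1}$, so $|M|=O(b)$. A call to Grow with final gain $h$ directly makes at most $4Kh$ further calls to Grow. Each member of $M$ counts toward the gain of at most $A+1$ nested calls. A round therefore makes $O(\lambda^5b)$ calls to Grow, and its recursive tests have total threshold $O(\lambda^5g)$.

Let $C_j$ be the sum of the thresholds of all level-$j$ calls. Let $W_j$ be the same sum with each call counted once per round. Every round except the last of its call inserts at least $2^A\ge b/\rho$ edges. By Lemma 2 and (1),
$$W_j\le C_j+\rho g_j|E(G_j)|=C_j+O(n\lambda^3/R),\qquad C_{j-1}\le\Gamma+O(\lambda^5)W_j.\tag{2}$$
Here $C_{-1}$ counts the uses of Lemma 1, and $C_j\le\Gamma$ at the top level.

Computing a table takes $b^2\operatorname{polylog}n$ time, and $b^2\le2g$. Unrolling (2) over $O(\log\log n)$ levels bounds the time after preprocessing, including oracle updates, by
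$$S\cdot(\Gamma+n/R),\qquad S=(\log n)^{O(\log\log n)}.$$
The factor $S$ does not depend on $R$, and the bound holds for all random choices. We set $R=\lceil S\rceil$, which gives time $O(n+S\Gamma)$.

### 2.4 Approximation ratio

**Lemma 3.** *Fix a path $\pi$ and an initial call to Test. With high probability, among this call and its descendants, every call whose segment is $g$-good for $\pi$, where $g$ is its threshold, accepts.*

*Proof.* Lemma 1 handles $g=1$. Consider a round of a good level-$j$ call in which the table does not reach $x+\ell$. We show that the round ends with $|M|\ge2^A$. The call then never rejects, and since it terminates, it accepts.

*A track through the table.* Cut the subpath from Definition 1 into pieces by alternately taking a maximal, possibly empty, piece of cost less than $g_j$ and then a single step. Each such pair costs at least $g_j$, so there are $m<2b$ pieces.

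Let the first coordinate of piece $i$ run from $x_{i-1}$ to $x_i$, after clipping to $[x,x+\ell]$. Let $s_i$ be its starting diagonal, rounded down to a multiple of $g_j$. Each $s_i$ is a column of the table, and $|s_{i+1}-s_i|\le g_j$.

Go through the rows with a pointer $i$, initially 1. The *track entry* of row $e$ is $(e,s_i)$. If $L(e,s_i)\ge x_i$, increment $i$ and call the row *advancing*. Each track slide starts no earlier than the previous one ends, so it starts at or after $x_{i-1}$. The pointer never passes $m$, since the table does not reach $x+\ell$. Thus fewer than $2b$ rows advance.

In a row that does not advance, the slide makes progress but ends before $x_i$, so piece $i$ is not a single step. The track obstacle then has its left window in $[x_{i-1},x_i)$ and is $g_j$-good for $\pi$.

At any moment, call a row *dead* if it is advancing or its track obstacle shares a vertex with $M$. Every obstacle starts at the anchor $u$ of its slide or ends where the slide ends. From one track row to the next, both of these positions increase by at least $\omega$, while the diagonal changes by at most $g_j<\omega$. So each vertex of $G_j$ belongs to at most two track obstacles. Adding one segment to $M$ therefore kills at most four rows.

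*Fertile rows.* Put $\theta_a=\frac12-\frac a{4\lambda}$, which is at least $\frac14$ for $a\le A$. A row is *$a$-fertile* if it is not dead and, for each $1\le i\le a$, at most a $\theta_a$ fraction of its $i$-block is dead. The rows that are not $a$-fertile are covered by disjoint blocks and single rows, each with dead fraction above $\theta_a$.

While $|M|<2^A$, at most $2b+4(2^A-1)\le4b$ rows are dead. This is one eighth of the rows, so at least half of them are $A$-fertile. Each trial of the sampling loop in Test therefore picks the track entry of an $A$-fertile row with probability at least $1/(14b)$.

Now suppose $\mathrm{Grow}(v,a)$ starts at the track entry of an $a$-fertile row. Before each trial of its stage $i$, its gain is less than $2^i$. The dead fraction of its $i$-block is then at most
$$\theta_a+4/\rho\le\theta_{i-1}-1/(8\lambda).$$
Hence at least a $1/(4\lambda)$ fraction of this block is $(i-1)$-fertile. The box contains all track entries of the block and has at most $3\rho2^i$ columns. So the trial picks the track entry of an $(i-1)$-fertile row with probability at least $1/(12\lambda\rho2^i)$.

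These bounds hold conditionally on the entire past. Each loop just considered therefore exhausts its trials without such a pick with probability $e^{-\Omega(\lambda^2)}$. There are polynomially many loops, so we may assume that this never happens.

*The gain.* We claim that $\mathrm{Grow}(v,a)$, started at the track entry of an $a$-fertile row, gains at least $2^a$. Its own obstacle is accepted, by induction on the level. If stage $i$ begins with gain at least $2^{i-1}$, then either the gain reaches $2^i$, or a fertile pick adds $2^{i-1}$ more by induction on $a$. This proves the claim. Applying it with $a=A$ gives $|M|\ge2^A$. ∎

*Proof of Theorem 3.* Section 2.3 bounds the time for the calls, and Lemma 3 shows that calls with $D<g$ accept. It remains to recover the matchings.

After all calls, build (O3) on each final graph $G_j$. Suppose that every accepting call with threshold $g_j$ yields a matching of cost at most $\alpha_jg_j$. Lemma 1 gives $\alpha_0=O(1)$.

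For a covered segment, (O3) reports a path of $O(t^2\chi)$ edges. Composing their matchings gives cost $O(t^2\chi\alpha_jg_j)$. A slide consists of parts of at most two covered segments, and two stretches of length at most $\omega_j$ that we leave unmatched. A stored chain has at most $32b$ slides, and its changes of diagonal total $O(g)$. By Properties 1–3, an accepting level-$j$ call yields a matching of cost at most $\alpha_{j+1}g$, where
$$\alpha_{j+1}=O(R^2+t^2\chi\alpha_j).\tag{3}$$
Thus every $\alpha_j$ is $(\log n)^{O(\log\log n)}$.

Recovering a call uses calls of lower level with total threshold $O(t^2\chi g)$. Its own work on lists of runs takes $\alpha_{j+1}g\operatorname{polylog}n$ time. The total recovery time is therefore $O(n)+(\log n)^{O(\log\log n)}\Gamma$, and a sufficiently large $F$ satisfies the theorem. ∎

*Proof of Theorem 1.* If $\sum_i dist(p_i,q_i)\le2$, the identity matching is optimal, because every other matching leaves two points unmatched. Otherwise $k\ge2$.

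Call $\mathrm{Test}(0,n,n,g)$ for the powers of two $g\le n/F$ in increasing order. The first accepting call has $g\le2k$ and yields cost at most $2Fk$. If no call accepts, then $k\ge n/(2F)$, and the empty matching costs $2n\le4Fk$. The total time is $O(n)$. ∎

## 3 $O(1)$-Approximation for GED

We may assume $\varepsilon<1$ and, as above, $k\ge2$. Use Theorem 1 to compute a matching $\mathcal M_0$ with cost $k_0\le n^{o(1)}k$.

Append copies of the origin to both sequences until their length is at least $k_0^{1+\varepsilon/2}$, and extend $\mathcal M_0$ by matching these copies. The new length is $O(n+k^{1+\varepsilon})$. By Properties 1 and 3, the GED is unchanged, and removing the padding from a matching does not increase its cost. It now suffices to give an $O(n)$-time algorithm when $k_0\le n^{1-\varepsilon/3}$.

Let $\pi_0$ be the path of $\mathcal M_0$, and fix an optimal path $\pi^*$ from $(0,n)$ to $(n,2n)$.

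### 3.1 Why changing the parameters is not enough

We will run a second instance of Algorithm 1 with these parameters:

- $R$ is the largest power of two that is at most $n^{\varepsilon/300}$, and $B=\Theta(R^{1/10})$ is a power of two.
- The levels are $g_j=B^j$. We build the graphs $G_j$ only for the $O(1)$ levels with $g_j<2k_0$.
- The oracle is (O2), with constant stretch and $O(B)$ time per operation.
- $t$ is a constant with $n^{1/t}\le B$, and $A=0$.

Each level now loses a constant factor, apart from the term $R^2$ in (3). That term comes from the stretches that a slide leaves unmatched. To remove it, we must also certify *short segments*, whose three parameters are multiples of $g_j$ and whose length is at most $\omega_j$. Making all their windows vertices would violate (1). We show that the windows we need have few representatives.

### 3.2 $O(1)$-approximation algorithm based on representatives

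Fix a level, and write $g=g_j$ and $\omega=\omega_j$. A short segment is *guided* if the pairs of $\mathcal M_0$ joining its left window to its right window form a matching of these windows with cost at most $50g$. Prefix sums and binary search decide this in $O(\log n)$ time.

**Lemma 4.** *In $O(n)$ time we can construct a partial map $\varphi$ on the multiples of $g$, evaluable in $O(\log n)$ time, such that the following hold with high probability.*

*(a) Wherever $\varphi(x)$ is defined, a matching of cost $O(g)$ for $(x,\varphi(x),\omega)$ is available in $O(g+\log n)$ time.*

*(b) The map takes $O(n/(R^3g))$ distinct values.*

*(c) If a short segment $(x,y,\ell)$ is $g$-good for $\pi^*$ and is not guided, then $\varphi(x)$ and $\varphi(y)$ are defined.*

We make three changes to the procedure.

1. **Vertices.** Add to both sides of $G_j$ the windows that start at values of $\varphi$ and have lengths $g,2g,\dots,\omega$. By (b), the bound (1) still holds. The vertices of a short segment $(x,y,\ell)$ are the windows of length $\ell$ at $\varphi(x)$ and $\varphi(y)$. If either is undefined, Grow does not test the segment.

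2. **Coverage.** A short segment is covered if it is empty, if it is guided, or if it has vertices and the oracle returns at most $2t\chi$ for them.

3. **Slides.** A slide first rounds its start up to a multiple $\bar w$ of $g$. It then treats $[\bar w,u)$ and $[u+q\omega,u+(q+1)\omega)$ as short segments on its diagonal. If both are covered, its end and obstacle are as before. Otherwise, take the first uncovered one. Binary search finds a covered prefix whose extension by $g$ positions is uncovered. This longer prefix is the obstacle, and the slide ends where it ends.

A slide still makes progress. Its obstacle is still uncovered, with left window between the start and the end of the slide.

### 3.3 Proof of correctness

*Proof of Lemma 4.* Put $T=R^6$, so that $k_0\le n/T^{16}$. We will use the fact that a finite family of intervals has a subfamily with the same union that covers no point more than twice.

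*Construction.* For each power of two $\Lambda\in[T,n/T]$ and each integer $i\ge0$ with $(i+2)\Lambda\le2n$, use the original procedure of Theorem 3 to run
$$\mathrm{Test}\big(i\Lambda,\ T\lfloor i/T\rfloor\Lambda,\ 2\Lambda,\ \Lambda/T\big).$$
If it accepts, call $[i\Lambda,(i+1)\Lambda)$ *copied*. Keep the maximal copied intervals, which are disjoint. Recover their paths, each of cost at most $F\Lambda/T$, and compute prefix costs along them. The thresholds sum to $O(n\log n/T)$, so this takes $O(n)$ time.

Let $x$ be a multiple of $g$ in a kept interval of length at least $Tg$. Let $(x,\hat x)$ be the first vertex of its path with first coordinate $x$. If the path pays at most $g$ from there until its first coordinate reaches $x+\omega$, set $\varphi(x)=g\lfloor\hat x/g\rfloor$. Otherwise set $\varphi(x)=x$.

Let $U$ be the set of positions in $[-6n,8n)$ outside the kept intervals of length at least $Tg$. Define weights $\nu$ on positions by charging the cost of each step of $\pi_0$ to both coordinates of its starting vertex. The total weight is $2k_0$.

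An interval $I=[ig,i'g)\subseteq[-6n,8n)$ is *special* if
$$\nu(I)\ge|I|/T^7\qquad\text{or}\qquad|U\cap I|\le|I|/T.$$
For multiples $x\in U$ of $g$ that lie in a special interval, set $\varphi(x)=x$. Each of the two conditions says that a sum over $I$ is nonnegative. Running minima and maxima of prefix sums therefore find these positions in linear time.

*Parts (a) and (b).* Part (a) follows from the construction and Property 2. For (b), we count three kinds of values.

- The values $g\lfloor\hat x/g\rfloor$ lie in the right windows of the tests or at their ends. There are $O(n\log n/(Tg))$ of them.
- Each step of a kept path belongs to $O(R^2)$ of the examined subpaths. Hence $O(R^2Fn/(Tg))$ of these subpaths cost more than $g$.
- Special intervals cover $O(k_0T^7+n/T)=O(n/T)$ positions of $U$, which contribute $O(n/(Tg))$ values.

Since $F\le R$ for large $n$, part (b) follows.

*Part (c).* We use only that $\pi^*$ has vertices within $2g$, in each coordinate, of $(x,y)$ and of $(x+\ell,y+\ell)$. This hypothesis is symmetric in the two coordinates, so it suffices to show that $\varphi(x)$ is defined. We do so by finding a special interval containing $x$.

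Call a vertex $(p,p')$ of $\pi^*$ *close* if $\pi_0$ has a vertex $(p,p'')$ with $|p'-p''|\le g$. Both endpoints of $\pi^*$ are close. Let $v$ be the vertex near $(x,y)$. Let $\pi'$ be the subpath from the last close vertex at or before $v$ to the first close vertex at or after $v$.

Let the first coordinate of $\pi'$ run from $a$ to $c$. Let $I$ be the smallest interval $[ig,i'g)$ containing $[a-2g,\,c+\omega+2g]$. It contains $[x,x+\ell]$.

The subpath $\pi'$ is optimal between its endpoints. Comparing it with the corresponding part of $\pi_0$ shows that it costs at most $\nu(I)+2g$. Consequently, for any vertex of $\pi'$ and any vertex of $\pi_0$ with first coordinate in $I$,
$$\text{their diagonals differ by at most }3g+2\nu(I).\tag{4}$$

Suppose $\nu(I)\le g$. Then, over $I$, the path $\pi_0$ stays within $9g$ of diagonal $y-x$. At most $4g$ points of the left window lie outside their sequence. At most $g$ others are unmatched in $\mathcal M_0$, and at most $18g$ have partners outside the right window. The restriction of $\mathcal M_0$ therefore costs at most $2\cdot23g+g$. This makes the segment guided, a contradiction.

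Hence $\nu(I)>g$. We may also assume $\nu(I)<|I|/T^7$, since otherwise $I$ is special. It remains to bound $|U\cap I|$.

Charge the steps of $\pi'$, and the steps of $\pi_0$ that start over $[a,c]$, to their starting first coordinates. The resulting weights $\kappa$ total at most $4\nu(I)$. For $a<p<c$, let $\sigma(p)$ be the distance between the first vertices of $\pi^*$ and $\pi_0$ with first coordinate $p$. By the choice of $\pi'$ and by (4),
$$g<\sigma(p)\le5\nu(I).$$
Choose a power of two $\Lambda$ with $8T\sigma(p)\le\Lambda<16T\sigma(p)$, and let $J_p=[p-2T\Lambda,\,p+2T\Lambda]$.

**Claim.** If $J_p\subseteq(a,c)$ and $\kappa(J_p)\le\sigma(p)/T^3$, then $p\notin U$.

Let $i=\lfloor p/\Lambda\rfloor$, $u=T\lfloor i/T\rfloor\Lambda$ and $\sigma=\sigma(u)$. Since $|\sigma-\sigma(p)|\le\kappa(J_p)$, we have $\sigma(p)/2\le\sigma\le2\sigma(p)$.

The two paths first reach coordinate $u$ at $(u,h)$ and $(u,h+\sigma)$, in some order. Put $w=(T+2)\Lambda+\sigma$, so that $[u,u+w]\subseteq J_p$. Following each path and then correcting the length of its right window gives
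$$D(u,h,w)+D(u,h+\sigma,w)\le2\kappa(J_p).$$
By Property 1, both segments can be restricted to the right window $[h+\sigma,h+w)$. Property 2 then yields
$$D\big(u,\,u+\sigma,\,(T+2)\Lambda\big)\le2\kappa(J_p).$$

Move a window of length $2\Lambda$ from $u$ to $i\Lambda$ by at most $T\Lambda/\sigma\le32T^2$ shifts of size $\sigma$, followed by one smaller shift. Properties 1 and 2 give
$$D(i\Lambda,u,2\Lambda)\le64T^2\kappa(J_p)+2\sigma<8\sigma(p)\le\Lambda/T.$$
We have $Tg\le\Lambda\le n/T$, so this test was run and it accepted. This proves the claim.

Only $O(T^2\nu(I))$ positions $p$ violate the first hypothesis of the claim. Those that violate the second have $\kappa(J_p)=\Omega(|J_p|/T^5)$, so by the covering fact there are $O(T^5\nu(I))$ of them. Finally, $I$ has $O(\omega)=O(R^2\nu(I))$ positions outside $(a,c)$. Thus
$$|U\cap I|=O(T^5\nu(I))=O(|I|/T^2),$$
and $I$ is special for large $n$. ∎

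*Proof of Theorem 2.* Run the modified $\mathrm{Test}(0,n,n,g)$ for the powers of two $g\le2k_0$ in increasing order, until one accepts.

*Acceptance.* Lemma 3 remains valid for $\pi=\pi^*$. The track is defined as before. In a row that does not advance, its obstacle is $g_j$-good and uncovered. If the obstacle is short, it is therefore not guided, so it has vertices by Lemma 4(c) and Grow may test it. Since $A=0$, the batch is empty before every trial, and only advancing rows are dead. Hence some call with $g\le2k$ accepts.

*Cost.* By Lemma 4(a) and Properties 1 and 2, every edge of $G_j$ and every covered segment has a recoverable matching of cost $O(\alpha_jg_j)$. A slide now uses at most four covered segments and skips at most $2g_j$ positions. So (3) becomes $\alpha_{j+1}=O(\alpha_j)$. There are $O(1)$ levels, and the recovered matching costs $O(k)$.

*Time.* By Lemma 2 and (1), $G_j$ has $O(nB\lambda^2/(Rg_j))$ edges. Every round but the last of its call inserts an edge and has threshold at most $Bg_j$. In place of (2) we get
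$$W_j\le C_j+O(nB^2\lambda^2/R),\qquad C_{j-1}\le4k_0+KW_j.$$
Apart from recursion, a round takes $b^2B\operatorname{polylog}n\le gB^2\operatorname{polylog}n$ time. All calls, together with (O3) and the recovery of the runs, thus take
$$(k_0+nB^2/R)\,B^2\operatorname{polylog}n=O(n)$$
time. Lemma 4 takes $O(n)$ time for each of the $O(1)$ levels. ∎

## 4 Comparing Windows Along a Diagonal

We now prove Lemma 1. For a query $(x,y,\ell)$, let $\delta_i=\|z_{x+i}-z_{y+i}\|_1$. It suffices to accept when $\sum_i\delta_i<d$ and to reject when $\sum_i\delta_i>101d$. There are $O(n^3)$ possible queries, so by a union bound we may analyze a fixed one.

Let $r=\lambda^8$ and $\Delta=r^{-2}$. A term is *large* if $\delta_i>d\Delta$, and *small* otherwise. We test the two kinds separately.

### 4.1 Finding large terms with random grids

For each coordinate, divide $\mathbb R/\Delta\mathbb Z$ into $r$ equal half-open arcs. Choose the arc that contains this coordinate of the fewest points. A point is *unstable* if one of its coordinates lies in the corresponding chosen arc. There are $O(n/r)$ unstable points.

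Draw $O(\lambda)$ independent grids of side $\Delta$, each with its offsets uniform in the chosen arcs. A grid separates pair $i$ with probability at most $\delta_ir/\Delta=r^3\delta_i$. It always separates a pair whose term is large.

Each grid turns the points into a string of cell names, and these strings differ only at unstable points. We store the prefix sums for Karp–Rabin fingerprints [17] once for the stable points, and separately for each grid for the unstable points. This takes $O(n+\lambda n/r)=O(n)$ time. With high probability, binary search on fingerprints then lists the separated pairs of any query in $\operatorname{polylog}n$ time per pair.

The *first test* passes if some grid separates at most $2dr^3$ pairs and their terms sum to less than $d$. It takes $\operatorname{polylog}n$ time. If it passes, the large terms sum to less than $d$. If $\sum_i\delta_i<d$, each grid works with probability at least $1/2$ by Markov's inequality, so the test passes with high probability.

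### 4.2 Estimating small terms by sampling

Choose independent uniformly random primes $m\in[r,2r)$ and $m'\in[2r,4r)$, and independent uniform residues $a$ modulo $m$ and $a'$ modulo $m'$. Sample index $i$ if
$$x+i\equiv a\pmod m\qquad\text{and}\qquad y+i\equiv a'\pmod{m'}.$$
Let $X$ be $mm'$ times the sum of the sampled terms. Then $\mathbb E X=\sum_i\delta_i$.

Let $X'\le X$ be the contribution of the small terms, and suppose that all small terms sum to $s\ge1$. Two distinct indices are sampled together only if both primes divide their difference. The difference has $O(\lambda)$ prime factors, and each range contains $\Omega(r/\log r)$ primes. Hence
$$\mathbb E[X'^2]\le8r^2d\Delta s+8r^2\cdot O\!\left(\frac{\lambda\log r}{r}\right)^{2}s^2=O(\lambda^4s^2).$$

Average $O(\lambda^4)$ independent copies of $X$, and let $Y$ be the median of $O(\lambda)$ such averages. By the inequalities of Markov, Chebyshev and Chernoff, the following hold with high probability.

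- If $\sum_i\delta_i<d$, then $Y\le8d$.
- If the small terms sum to at least $100d$, then $Y\ge50d$.

It remains to evaluate each copy of $X$ within a factor of 2. Split the positions congruent to $a$ modulo $m$ into their residue classes modulo $mm'$. Do the same for the positions congruent to $a'$ modulo $m'$. The resulting point sequences have total length $O(n/r)$. For every query, $X/(mm')$ is the $\ell_1$ distance between contiguous parts of two of these sequences.

Indyk's sketch [15] estimates an $\ell_1$ distance within a factor of 2, with high probability, from the inner products of both vectors with $O(\lambda)$ shared vectors of independent Cauchy variables. As in [16], the fast Fourier transform computes these inner products for all windows of a given length at once. Doing so for all power-of-two lengths takes $O(\lambda^3n/r)$ time, and each query splits into $O(\lambda)$ such windows. The $O(\lambda^5)$ copies therefore need $O(\lambda^8n/r)=O(n)$ preprocessing time and $\operatorname{polylog}n$ query time.

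The *second test* passes if the resulting estimate of $Y$ is at most $16d$. We accept when both tests pass. If $\sum_i\delta_i<d$, both pass. If both pass, the large terms sum to less than $d$ and the small terms to less than $100d$. This proves Lemma 1. ∎
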